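\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MTW}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title{On the sharp size of degeneracies in optimal transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For costs satisfying the weak Ma--Trudinger--Wang condition and source densities in $L^p$, we show that the dimension $k$ of a nontrivial subdifferential of the potential obeys $k<d+n/(2p-1)$, where $d\le n-k$ is a nullity of the curvature tensor. We also bound the Hausdorff dimension of the union of these subdifferentials. Both bounds are optimal for all $n,k,d,p$. For each individual cost, we find the critical integrability exponent for a given convex set to occur as a subdifferential.
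\end{abstract}

\section{Introduction}

We study how far an optimal transport map can spread one point, and how much of the target can be filled by the images of such points. Let $\Omega\subset M$ and $\Ob\subset\bar M$ be open subsets of Riemannian manifolds of dimension $n\ge2$, with compact closures $X$ and $Y$. Under standard conditions on the cost $c$, the optimal map from an absolutely continuous measure $\mu$ on $X$ to a measure $\nu$ on $Y$ is a selection of the $c$-subdifferential $\partial_cu$ of a potential $u$, the Brenier solution. Our only hypothesis on the measures is the one-sided bound
\begin{equation}\label{H}
|\partial_cu(E)\cap V|\le\int_Ef\qquad\text{for all compact }E\subset X,
\end{equation}
where $V\subset\Ob$ is open, $0\le f\in L^p(X)$, and $1\le p\le\infty$. It holds whenever $\mu$ has an $L^p$ density and $\nu$ is bounded below on $V$ (Remark~\ref{rmk:H}).

For $c(x,y)=-x\cdot y$ and $p=\infty$, Caffarelli \cite{Caf} proved that a subdifferential meeting $V$ has dimension less than $n/2$. Kim and Kitagawa \cite{KK} obtained the same bound, on strongly $c$-convex $\Omega$, for costs satisfying the weak condition \eqref{MTW} of \cite{MTW,TW}. For the Euclidean cost and $p=\infty$, Mooney \cite{Moo} then showed that the $k$-dimensional contact sets fill an $\Hd^{n-k}$-null set, with examples showing sharpness for $k=1$; see also Hu \cite{Hu}. At the other extreme, when the curvature is strictly positive, Loeper \cite{Loe} showed that there is no degeneracy, and Liu \cite{Liu} found the threshold $(n+1)/2$ for the integrability of the density.

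We prove a sharp statement covering all $p$ and all intermediate degrees of positivity of the curvature tensor $\MTW$. The standing assumptions and notation are in Section~\ref{sec:geom}. The set $-Dc(x,\partial_cu(x))\subset T_x^*M$ is convex, and equals $\partial u(x)$ for $x\in\Omega$. Let $\Pi(x)$ be the linear space parallel to its affine hull, and put
\[
N(x)=\{\xi\in T_xM\mid \langle\eta,\xi\rangle=\MTW_{(x,y)}(\xi,\eta)=0\ \text{ for all }\eta\in\Pi(x),\ y\in\partial_cu(x)\}.
\]
By \eqref{MTW} this is an intersection of kernels of nonnegative quadratic forms on $\Pi(x)^\perp$, hence a linear space. Write
\[
k(x)=\dim\Pi(x),\qquad d(x)=\dim N(x)\le n-k(x).
\]

\begin{thm}\label{thm:point}
Assume \eqref{A0}--\eqref{A2} and \eqref{MTW}, and that $X$ and $Y$ are $c$-convex with respect to each other. Let $u$ be $c$-convex and satisfy \eqref{H}. If $x\in X$, $\partial_cu(x)\cap V\ne\emptyset$ and $k(x)\ge1$, then
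\[
k(x)<d(x)+\frac{n}{2p-1}.
\]
\end{thm}

For $p=\infty$ this reads $k<d$. It implies the bound $k<n/2$ of \cite{KK}, without strong $c$-convexity. For general $p$ it gives $k<np/(2p-1)$ for every cost. When $d=0$ it excludes all degeneracy for $p\ge(n+1)/2$, which is Liu's exponent. The cost $|x-y|^{-2}$, given in \cite{KK} as an example where only the weak condition holds, turns out to have $d=0$ (Remark~\ref{rmk:ex}).

Call a pair of integers $(k,d)$ \emph{admissible} if $k\ge1$, $0\le d\le n-k$ and $k<d+n/(2p-1)$. For such a pair set
\[
\Sigma_{k,d}=\{x\in X\mid \partial_cu(x)\cap V\neq\emptyset,\ k(x)=k,\ d(x)=d\},\qquad \kappa=k\Big(1-\frac1p\Big),
\]
and, with $\{\kappa\}$ the fractional part of $\kappa$,
\[
\tau=\begin{cases}\lfloor\kappa\rfloor+\dfrac{2\{\kappa\}}{1+\{\kappa\}}&\text{if }\kappa<d,\\[2mm]
d+2p(\kappa-d)&\text{if }\kappa\ge d.\end{cases}
\]
In the second case, admissibility means that $p<\infty$ and $2p(\kappa-d)<n-k-d$.

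\begin{thm}\label{thm:size}
Under the hypotheses of Theorem~\ref{thm:point}, every admissible pair satisfies
\[
\Hd^{n-\tau}\big(\partial_cu(\Sigma_{k,d})\big)=0.
\]
If $\kappa\ge d$, then also $\Hd^{n-k-2p(\kappa-d)}(\Sigma_{k,d})=0$.
\end{thm}

For $p=\infty$ we have $\tau=k$, as in Mooney's theorem. None of these exponents can be improved.

\begin{thm}\label{thm:sharp}
Let $1\le p\le\infty$ and let $(k,d)$ be admissible. There is a polynomial cost on unit balls of $\R^n$, satisfying the hypotheses of Theorem~\ref{thm:point} and equal to $-x\cdot y$ if $d=n-k$, with the following property. For each $\eps>0$ there is a Brenier solution from an $L^p$ density to the uniform measure on a ball $V$ such that
\[
\dim_{\Hd}\partial_cu(\Sigma_{k,d})>n-\tau-\eps,
\]
and, if $\kappa\ge d$, $\dim_{\Hd}\Sigma_{k,d}>n-k-2p(\kappa-d)-\eps$.
\end{thm}

One may still ask which degeneracies occur for one given cost. Fix $x_0\in\Omega$ and a nonempty compact $F\subset\Ob$ that is $c$-convex with respect to $x_0$. Define, using the cost alone,
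\begin{align*}
u_F(x)&=\max_{y\in F}\big(c(x_0,y)-c(x,y)\big),\\
F_h&=\{y\in Y\mid c(x_0,y)-c(\cdot,y)\le u_F+h\ \text{on }X\},
\end{align*}
and let $\gamma_p=n(p-1)/(2p-1)$, with $\gamma_\infty=n/2$.

\begin{thm}\label{thm:each}
Let $c$, $X$, $Y$ be as in Theorem~\ref{thm:point}.
\begin{enumerate}
\item[(a)] If a $c$-convex $u$ satisfies \eqref{H}, $F\subset\partial_cu(x_0)$ and $F\cap V\ne\emptyset$, then $|F_h|=O(h^{\gamma_p})$ as $h\to0$.
\item[(b)] If $|F_h|=O(h^\gamma)$ for some $\gamma>\gamma_p$, then there is a Brenier solution from an $L^p$ density to the uniform measure on $\Ob$ with $\partial_cu(x_0)=F$.
\end{enumerate}
\end{thm}

Thus $F$ occurs when $\liminf_{h\to0}\log|F_h|/\log h$ is larger than $\gamma_p$, and does not occur when it is smaller. We do not decide the case of equality in general.

The proof in \cite{KK} compares the volumes of two explicit cones. We work instead with the sections of $u$ and of its dual, which adapt to the curvature of the cost. The convexity of sections and the corresponding Alexandrov estimates are due to Liu \cite{Liu}, Figalli, Kim and McCann \cite{FKM}, and Guillen and Kitagawa \cite{GK}. We prove a version that compares individual axes and allows the sections to reach the boundary. Theorem~\ref{thm:size} then follows from a packing of sections at a fixed height. This follows the cap covering scheme of B\'ar\'any and Larman \cite{BL}, recently used for the quadratic cost in \cite{CLLLW}.

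Section~\ref{sec:geom} collects the facts we need from $c$-convex geometry, and Section~\ref{sec:euc} shows the argument for Theorem~\ref{thm:point} in the Euclidean case. Section~\ref{sec:setup} contains the estimates for general costs, and Section~\ref{sec:proof} the proof of Theorems~\ref{thm:point} and~\ref{thm:size}. Theorem~\ref{thm:each} is proved in Section~\ref{sec:each}. The examples of Theorem~\ref{thm:sharp} are in the Appendix.

\section{$c$-convex geometry}\label{sec:geom}

We write $D$ and $\bar D$ for derivatives of $c$ in $x$ and $y$, $|E|$ for volume, and
\[
[y]_x=-Dc(x,y)\in T^*_xM,\qquad [x]_y=-\bar Dc(x,y)\in T^*_y\bar M.
\]
As in \cite{FKM}, the following conditions are imposed up to the boundary.

\medskip\noindent\underline{\textbf{Regularity, twist and nondegeneracy}}:
\begin{gather}
c\text{ is }C^4\text{ in a neighborhood of }X\times Y,\tag{A0}\label{A0}\\
y\mapsto[y]_x\text{ and }x\mapsto[x]_y\text{ are injective on $Y$ and $X$ respectively},\tag{A1}\label{A1}\\
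\bar DDc\text{ is invertible on }X\times Y.\tag{A2}\label{A2}
\end{gather}
By compactness, the maps in \eqref{A1} are uniformly bi-Lipschitz $C^3$ charts.

\medskip\noindent\underline{\textbf{$c$-convexity}}: A set $F\subset Y$ is $c$-convex with respect to $x$ if $[F]_x$ is convex. A curve $y_t$, $0\le t\le1$, is a \emph{$c$-segment} with respect to $x$ if $[y_t]_x$ is affine in $t$. The definitions in $X$ are symmetric. We assume that $[Y]_x$ and $[X]_y$ are convex for all $x\in X$, $y\in Y$.

\medskip\noindent\underline{\textbf{MTW}}: In local coordinates put
\[
A(x,[y]_x)=-D^2c(x,y),\qquad B(y,[x]_y)=-\bar D^2c(x,y).
\]
We assume
\begin{equation}\tag{MTW}\label{MTW}
\MTW_{(x,y)}(\xi,\eta):=\frac{d^2}{dt^2}\Big|_{t=0}A(x,[y]_x+t\eta)(\xi,\xi)\ge0\quad\text{if }\langle\eta,\xi\rangle=0.
\end{equation}
A change of chart transforms $A$ and $B$ as tensors, up to a term linear in the second argument. The tensor $\MTW$ is independent of the chart, and $B$ defines the same tensor after identification through $-\bar DDc$; see \cite{KM}. So all statements below remain true with $X$ and $Y$ exchanged.

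Splitting off the part of $\eta$ that annihilates $\xi$ gives $\MTW(\xi,\eta)\ge-C|\langle\eta,\xi\rangle||\xi||\eta|$ for all $\xi,\eta$. By Taylor's formula, for $q_0,q_1\in[X]_y$,
\begin{multline}\label{tangent}
\big[B(y,q_1)-B(y,q_0)-D_qB(y,q_0)(q_1-q_0)\big](\zeta,\zeta)\\
\ge-C|\langle q_1-q_0,\zeta\rangle|\,|q_1-q_0|\,|\zeta|.
\end{multline}

Call $w\in C^2(Y)$ \emph{elliptic} if $Dw(y)\in[X]_y$ and $D^2w\ge B(y,Dw)$ on $Y$. Each function $-c(x',\cdot)+\text{const}$ is elliptic. We use the following quantitative form of Loeper's maximum principle, which is essentially contained in \cite{KM,GK}.

\begin{lem}\label{lem:loeper}
There is $C_0\ge1$ with the following property. Let $w$ be elliptic, let $y_t$ be a $c$-segment with respect to $x$, and put $g(t)=w(y_t)+c(x,y_t)$. Then
\begin{align}
g(t)&\le g(0)+\theta(t)\big(g(1)-g(0)\big)_+,\qquad \theta(t):=\frac{C_0t}{1-t+C_0t},\label{qc}\\
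g(1)&\ge g(0)-C_0\big(-g'(0)\big)_+.\label{slope}
\end{align}
\end{lem}

Note that $\theta(t)\le C_0t$ and $1-\theta(t)\ge(1-t)/C_0$.

\begin{proof}
Let $q_1=Dw(y_t)$ and $q_0=[x]_{y_t}$. Then $g'=\langle q_1-q_0,\dot y\rangle$ and
\[
g''=\big(D^2w-B(y_t,q_0)\big)(\dot y,\dot y)+\langle q_1-q_0,\ddot y\rangle.
\]
Differentiating $[y_t]_x$ twice shows that $\langle q,\ddot y\rangle=-[D_qB(y_t,q_0)q](\dot y,\dot y)$ for all $q$. Hence \eqref{tangent} gives $g''\ge-C|g'|$. By Gronwall's inequality, with $C_0=e^C$,
\[
g'(s)\le C_0\,g'(t)_+,\qquad -g'(t)\le C_0(-g'(s))_+\qquad(s\le t).
\]
The second inequality gives \eqref{slope}. The first, with the mean value theorem, gives $(1-t)(g(t)-g(0))\le C_0t(g(1)-g(t))_+$, which implies \eqref{qc}.
\end{proof}

\begin{defin}
A function $u:X\to\R$ is \emph{$c$-convex} if it is a supremum of functions $-c(\cdot,y)+\text{const}$ with $y\in Y$. Its dual is $v(y)=\max_X(-c(\cdot,y)-u)$. We set
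\[
\Phi(x,y)=u(x)+v(y)+c(x,y)\ge0,
\]
and define the \emph{sections}
\[
S_h(x)=\{y\in Y\mid\Phi(x,y)\le h\},\qquad K_h(y)=\{x\in X\mid\Phi(x,y)\le h\}.
\]
The sets $\partial_cu(x):=S_0(x)$ and $K_0(y)$ are never empty.
\end{defin}

\begin{cor}\label{cor:sec}
Let $y_t$ be a $c$-segment with respect to $x$, and let $h\ge0$.
\begin{enumerate}
\item[(i)] The function $\Phi(x,y_t)$ satisfies \eqref{qc}. Hence $[S_h(x)]_x$ is convex, and for $\lambda\ge1$ its dilate by $C_0\lambda$ about any point of $[S_0(x)]_x$ contains $[S_{\lambda h}(x)]_x$.
\item[(ii)] If $y_0,y_1\in S_h(x)$ and $t<1$, then
\[
\Phi(\cdot,y_0)\le\frac{C_0}{1-t}\big(\Phi(\cdot,y_t)+h\big)\quad\text{on }X.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The right side of \eqref{qc} is nondecreasing in $g(0)$ and in $g(1)$, so \eqref{qc} passes to suprema. This gives (i). For (ii), the function $g(t)=\Phi(x,y_t)-\Phi(x',y_t)-h$ has $g(0)\le-\Phi(x',y_0)$ and $g(1)\le0$. By \eqref{qc}, $-\Phi(x',y_t)-h\le g(t)\le(1-\theta(t))g(0)$.
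\end{proof}

For $h>0$, denote the semiaxes of the inscribed John ellipsoids of $[K_h(y)]_y$ and $[S_h(x)]_x$ respectively by
\[
a_1(y,h)\ge\dots\ge a_n(y,h),\qquad b_1(x,h)\le\dots\le b_n(x,h).
\]
Note the opposite orderings. By John's theorem and the min--max principle, ordered semiaxes are monotone under inclusion of convex bodies, up to a factor $n$. So by Corollary~\ref{cor:sec}(i), changing $h$ by a bounded factor changes each semiaxis by a bounded factor. Since $\Phi$ is bounded, the same statement gives
\begin{equation}\label{axes}
h\lesssim a_i,\,b_i\lesssim1\qquad(0<h\le1).
\end{equation}
Here and below $\lesssim$ and $\sim$ hide constants independent of $h$. We also have $|K_h|\sim\prod a_i$ and $|S_h|\sim\prod b_i$.

\begin{rmk}\label{rmk:H}
At almost every $y\in\Ob$ the Lipschitz function $v$ is differentiable, and then $K_0(y)$ is a single point $\bar T(y)$, with $[\bar T(y)]_y=Dv(y)$. Let $u$ be the Brenier solution from $\mu=f\,dx$ to $\nu\ge\mathbf 1_V\,dy$. The points of $\partial_cu(E)\cap V$ where $v$ is differentiable receive mass only from $E$, so \eqref{H} holds.

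In \cite{KK} the bound is imposed only for $E\subset\Omega$, and strong $c$-convexity serves to keep the contact set $K_0(y)$ away from $\partial\Omega$. A bound for $E\subset\Omega$ implies \eqref{H} for the open set $V\setminus\partial_cu(\partial\Omega)$, so that situation is covered as well.
\end{rmk}

\section{Euclidean case}\label{sec:euc}

To show the mechanism, we first prove Theorem~\ref{thm:point} for $c=-x\cdot y$, where $d=n-k$ and the claim is $n-k>\gamma_p$. The argument is Mooney's proof of Caffarelli's bound \cite{Moo}, combined with H\"older's inequality.

Let $y\in V$ lie in the relative interior of a $k$-dimensional subdifferential $F$, and let $x$ be an extreme point of $K_0(y)=\partial v(y)$. On $F$ the function $\Phi(x,\cdot)$ is affine and nonnegative, and it vanishes at $y$. So $F\subset S_0(x)$, and $k$ of the $b_i(x,h)$ stay bounded below. Also $b_1(x,h)/h\to\infty$. Otherwise convexity would give $\Phi(x,y+z)\ge|e\cdot z|$ for some $e\neq0$, so that $x\pm e\in\partial v(y)$. Since $k<n$ by \eqref{H}, we get $|S_h(x)|/h^{n-k}\to\infty$.

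On the other hand, $S_h(x)\cap V$ contains an ellipsoid $y'+\E$ with $|\E|\sim|S_h(x)|$. The subgradients of $v$ on $y'+\frac12\E$ lie in $x+2h\E^\circ$, where $\E^\circ$ is the polar ellipsoid. By \eqref{H}, $|\E|\lesssim(h^n/|\E|)^{1-1/p}$. Thus $|S_h(x)|\lesssim h^{\gamma_p}$, and the claim follows.

\section{General costs with MTW condition: estimates for sections}\label{sec:setup}

In this section $u$ is any $c$-convex function. The first lemma replaces Legendre duality. Part (iii) is an axis by axis form of the Alexandrov estimates of \cite{FKM,GK}.

\begin{lem}\label{lem:polar}
Let $x\in X$, $\dist(y,\bar M\setminus\Ob)\ge\rho>0$, $h>0$ and $\Phi(x,y)\le h$. Put
\[
\mathcal K_h=[K_h(y)]_y-[x]_y,\qquad
\mathcal S_h=(-\bar DDc(x,y))^{-1}\big([S_h(x)]_x-[y]_x\big)\subset T_y\bar M.
\]
The following hold, with constants depending only on $c,X,Y,\rho$.
\begin{enumerate}
\item[(i)] $\langle q,z\rangle\le2C_0^2h$ for all $q\in\mathcal K_h$ and $z\in\mathcal S_h$.
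\item[(ii)] There is $t_0>0$ such that, if $|z|\le t_0$ and $\Phi(x,y)+\max_{q\in\mathcal K_h}\langle q,z\rangle<h$, then $\mathcal S_{2C_0h}$ contains a point $z+O(|z|^2)$.
\item[(iii)] If $h\le1$, then $a_i(y,h)\,b_i(x,h)\gtrsim h$ for each $i$.
\item[(iv)] If $[x]_y$ is an extreme point of $[K_0(y)]_y$, then $b_1(x,h)/h\to\infty$ as $h\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x_s$ and $y_t$ be the $c$-segments, with respect to $y$ and $x$, from $x$ and $y$ to the points represented by $q$ and $z$. In
\[
\Delta(s,t)=\Phi(x_s,y)+\Phi(x,y_t)-\Phi(x_s,y_t)-\Phi(x,y)
\]
the potentials cancel, and \eqref{qc} applies in each variable. Thus $\Delta(s,t)\le C_0^2st\,\Delta(1,1)_+\le2C_0^2sth$. Finally $\Delta(s,t)/(st)\to\langle q,z\rangle$ as $s,t\to0$.

(ii) Let $x_1$ minimize $\psi=\Phi(\cdot,y)-\langle[\,\cdot\,]_y-[x]_y,z\rangle$ over $K_h(y)$. From $\psi(x_1)\le\psi(x)$ we get $\Phi(x_1,y)<h$, so $x_1$ is a local minimum of $\psi$ relative to $X$. Let $y_t$ be the $c$-segment with respect to $x_1$ with $y_0=y$ and $\dot y_0=z$. It exists up to $t=1$ if $t_0$ is small, and $|\ddot y_t|\lesssim|z|^2$.

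The smooth function $\Phi(\cdot,y_1)-\psi$ has zero differential at $x_1$. Let $x_s$ be the $c$-segment with respect to $y_1$ from a point of $K_0(y_1)$ to $x_1$. As $s\to1$, Corollary~\ref{cor:sec}(i) gives
\[
\Phi(x_1,y_1)-o(1-s)\le\Phi(x_s,y_1)\le\Big(1-\frac{1-s}{C_0}\Big)\Phi(x_1,y_1).
\]
Hence $\Phi(x_1,y_1)=0$. Now $g(t)=\Phi(x_1,y_t)-\Phi(x,y_t)$ has $g(0)\ge-h$ and $g'(0)=-\langle[x_1]_y-[x]_y,z\rangle\ge-h$. By \eqref{slope}, $\Phi(x,y_1)=-g(1)\le2C_0h$. The point of $\mathcal S_{2C_0h}$ representing $y_1$ is $z+O(|z|^2)$.

(iii) Let $e_i$ be the orthonormal basis dual to the John axes of $\mathcal K_{2h}$, and let $z_i=\eps he_i/a_i(y,2h)$. By \eqref{axes}, $|z_i|\le C\eps$. For small fixed $\eps$, part (ii) applies at height $2h$. So the convex set $\mathcal S_{4C_0h}$ contains $0$ and points $|z_i|(e_i+O(\eps))$. It therefore contains the image of the simplex with vertices $0,z_1,\dots,z_n$ under a linear map close to the identity. Hence $b_i(x,h)\sim b_i(x,4C_0h)\gtrsim|z_i|$.

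(iv) Otherwise there are $R>0$, heights $h_l\to0$ and unit covectors $e_l\to e$ such that $|\langle e_l,\cdot\rangle|\le Rh_l$ on $\mathcal S_{2C_0h_l}$. Let $z$ satisfy $\max_{\mathcal K_0}\langle\cdot,z\rangle<1$. Since $\mathcal K_h$ decreases to $\mathcal K_0$, part (ii) applies to $h_lz$ for large $l$, and in the limit $|\langle e,z\rangle|\le R$. By the bipolar theorem $\pm e/R\in\mathcal K_0$, so $0$ is not extreme.
\end{proof}

The curvature enters through the next lemma. Its first assertion is a quantitative version of \cite[Lemma 4.1]{KK}.

\begin{lem}\label{lem:flat}
Let $F=\partial_cu(x_0)$, with $k(x_0)\ge1$ and $d=d(x_0)$. Let $[y]_{x_0}$ lie in the relative interior of $[F]_{x_0}$. There is $L$, depending on these data, such that
\begin{gather}
\Phi(\cdot,y')\le L\,\Phi(\cdot,y)\ \text{ on }X,\quad\text{for all }y'\in F,\label{harnack}\\
a_{d+1}(y,h)\le L\sqrt h\quad\text{for }0<h\le1.\label{thin}
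\end{gather}
\end{lem}

\begin{proof}
There is $t<1$ such that every $y'\in F$ is the initial point of a $c$-segment in $F$ with $y_t=y$. So \eqref{harnack} is Corollary~\ref{cor:sec}(ii) with $h=0$.

For \eqref{thin}, use the chart $[\,\cdot\,]_y$ on $X$, in which $K_h(y)$ is convex. For $y'\in F$ consider the $C^3$ function $g_{y'}=\Phi(\cdot,y)-\Phi(\cdot,y')$. By \eqref{harnack} it is $O(h)$ on $K_h(y)$. At $x_0$,
\[
g_{y'}=0,\qquad Dg_{y'}=[y']_{x_0}-[y]_{x_0},\qquad D^2g_{y'}=A(x_0,[y']_{x_0})-A(x_0,[y]_{x_0}).
\]
Choose a probability measure $\pi$ on $F$ with full support and $\int[y']_{x_0}\,d\pi=[y]_{x_0}$. For example, mix Lebesgue measure on $[F]_{x_0}$ with a suitable point mass.

Write $\Pi=\Pi(x_0)$ and $N=N(x_0)$. For $\xi\in\Pi^\perp$, the function $A(x_0,\cdot)(\xi,\xi)$ is convex on $[F]_{x_0}$ by \eqref{MTW}, and it is affine only if $\xi\in N$. By Jensen's inequality, the Hessian of $\int g_{y'}\,d\pi$ at $x_0$ is positive on $\Pi^\perp\setminus N$. The Hessian of $\int g_{y'}^2\,d\pi$ at $x_0$ is nonnegative, with kernel $\Pi^\perp$. Fix a linear complement $W$ of $N$. For $\lambda$ large, the Hessian of
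\[
G=\int(g_{y'}+\lambda g_{y'}^2)\,d\pi
\]
is therefore uniformly positive definite on $W$, throughout a neighborhood of $x_0$.

Shrink $K_h(y)$ about $x_0$ by a fixed factor, so that it lies in this neighborhood. On the shrunken set $G=O(h)$. Taking second differences of $G$, we see that every chord parallel to $W$ has length $O(\sqrt h)$. As $W$ has codimension $d$, it meets the span of the $d+1$ longest John axes nontrivially. This proves \eqref{thin}.
\end{proof}

We next construct the pair of sets to which \eqref{H} will be applied.

\begin{lem}\label{lem:cell}
Let $\Phi(x,y)=0$, $\dist(y,\bar M\setminus V)\ge\rho$ and $0<h\le1$. There are compact sets $Q\subset X$ and $\bar Q\subset S_h(x)\cap B_{\rho/2}(y)$ such that
\begin{gather}
\bar Q\subset\partial_cu(Q),\qquad|\bar Q|\sim|S_h(x)|,\qquad|Q|\lesssim h^n/|S_h(x)|,\label{cell}\\
\Phi(\cdot,y)\le2C_0\big(\Phi(\cdot,z)+h\big)\quad\text{for all }z\in\bar Q.\label{engulf}
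\end{gather}
The constants depend only on $c,X,Y,\rho$. If \eqref{H} holds, then
\begin{equation}\label{vol}
|S_h(x)|\lesssim\|f\|_{L^p(Q)}^{1/(2-1/p)}\,h^{\gamma_p}.
\end{equation}
\end{lem}

\begin{proof}
Work in the chart $[\,\cdot\,]_x$. Shrink $S_h(x)$ about $y$ by a fixed factor at most $1/2$, so that it lies in $B_{\rho/2}(y)$. Let $y'+\E$ be the John ellipsoid of the result, and set
\[
\bar Q=y'+\tfrac12\E,\qquad Q=K_{2C_0h}(y').
\]
Corollary~\ref{cor:sec}(ii) gives \eqref{engulf}. Each $z\in\bar Q$ is also the midpoint of a segment from $y'$ to a point of $S_h(x)$, so the same corollary gives $K_0(z)\subset Q$. Thus $\bar Q\subset\partial_cu(Q)$. Lemma~\ref{lem:polar}(i), at $(x,y')$ and height $2C_0h$, gives $|Q|\lesssim h^n/|\E|$. Finally, \eqref{H} and H\"older's inequality give $|\bar Q|\le\|f\|_{L^p(Q)}|Q|^{1-1/p}$, which yields \eqref{vol}.
\end{proof}

The last lemma controls how many thin sections can be packed into the target. It plays the role of the Monge--Amp\`ere mass of $v+|y|^2/2$ in \cite{Moo}. The proof uses the logarithmic Laplace transform, as in convex geometry \cite{Kla}.

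\begin{lem}\label{lem:mass}
For each compact $Y'\subset\Ob$,
\[
\sup_{0<h\le1}\int_{Y'}\prod_{i=1}^n\Big(1+\frac{a_i(y,h)^2}{h}\Big)\,dy<\infty.
\]
\end{lem}

\begin{proof}
We may assume that $Y'$ is a closed coordinate ball. Let
\[
v_h(y)=h\log\int_Xe^{-(u(x)+c(x,y))/h}\,dx.
\]
Take expectations with respect to the probability density on $X$ proportional to $e^{-\Phi(\cdot,y)/h}$. Then
\[
Dv_h=\mathbb E\,[x]_y,\qquad D^2v_h=h^{-1}\Cov([x]_y)-\mathbb E\,\bar D^2c.
\]
For a fixed large $C$, the function $w=v_h+C|y|^2$ has uniformly bounded gradient and $D^2w\ge I+h^{-1}\Cov([x]_y)$. In particular $\int_{Y'}\det D^2w=|Dw(Y')|\lesssim1$.

By Corollary~\ref{cor:sec}(i),
\[
\int_Xe^{-\Phi(x,y)/h}\,dx=\int_0^\infty e^{-\lambda}|K_{\lambda h}(y)|\,d\lambda\lesssim|K_h(y)|.
\]
So the law of $[x]_y$ dominates a fixed multiple of the uniform probability on the John ellipsoid of $[K_h(y)]_y$. Its covariance dominates the same multiple of the covariance of that ellipsoid. Hence $\det D^2w\gtrsim\prod(1+a_i^2/h)$.
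\end{proof}

\section{Proof of Theorems \ref{thm:point} and \ref{thm:size}}\label{sec:proof}

\subsubsection*{Step 0: base points}
Let $x_0\in X$ have $k(x_0)=k\ge1$ and $d(x_0)=d$, and suppose that $F=\partial_cu(x_0)$ meets $V$. Since $V$ is open, we can choose $y\in V$ in the relative interior of $F$. If $p<\infty$, put $x=x_0$. If $p=\infty$, choose $x$ so that $[x]_y$ is an extreme point of $[K_0(y)]_y$.

By \eqref{harnack}, $F\subset S_0(x)$, so the convex set $[S_0(x)]_x$ has dimension at least $k$. Hence there is an integer $L$ for which \eqref{harnack} and \eqref{thin} hold, together with
\begin{equation}\label{L}
\dist(y,\bar M\setminus V)\ge1/L,\qquad b_{n-k+1}(x,h)\ge1/L\quad(0<h\le1).
\end{equation}
From now on constants may depend on $L$, but not otherwise on $x_0$. By \eqref{axes}, \eqref{thin}, \eqref{L} and Lemma~\ref{lem:polar}(iii),
\begin{equation}\label{shape}
b_i(x,h)\gtrsim\begin{cases}h&i\le d,\\ \sqrt h&d<i\le n-k,\\ 1&i>n-k,\end{cases}
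\qquad\text{so}\qquad|S_h(x)|\gtrsim h^{(n-k+d)/2}.
\end{equation}

\subsubsection*{Step 1: proof of Theorem \ref{thm:point}}
The assertion is equivalent to $(n-k+d)/2>\gamma_p$. By \eqref{cell} and \eqref{shape}, $|Q|\lesssim h^k$. If $p<\infty$, then $\|f\|_{L^p(Q)}\to0$, and \eqref{vol} gives $|S_h(x)|=o(h^{\gamma_p})$. Comparison with \eqref{shape} proves the assertion.

If $p=\infty$, the same comparison gives $d\ge k\ge1$. Lemma~\ref{lem:polar}(iv) then improves \eqref{shape} to $|S_h(x)|/h^{(n-k+d)/2}\to\infty$, and \eqref{vol} forces $d>k$. \qed

\subsubsection*{Step 2: a covering}
Fix an admissible pair, and make the choices of Step 0 for each $x_0\in\Sigma_{k,d}$. There are countably many values of $L$. So it suffices to treat a subset $\Sigma'\subset\Sigma_{k,d}$ on which $L$ is constant.

Fix $h$, and let Lemma~\ref{lem:cell} assign sets $Q,\bar Q$ to each $x_0\in\Sigma'$. Select a maximal disjoint family $\bar Q_j$ among the sets $\bar Q$. It is finite by \eqref{shape}. Let $x_j,y_j,Q_j$, $j\ge1$, be the corresponding data.

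Take $x_0\in\Sigma'$, with data $x,y,\bar Q$. There are $j$ and $z\in\bar Q\cap\bar Q_j$. For $y'\in\partial_cu(x_0)$, \eqref{harnack} and \eqref{engulf} give
\begin{gather*}
\Phi(x_j,y')\le L\Phi(x_j,y)\le2C_0L\big(\Phi(x_j,z)+h\big)\le4C_0Lh,\\
\Phi(x,y_j)\le2C_0\big(\Phi(x,z)+h\big)\le4C_0h.
\end{gather*}
Therefore
\begin{equation}\label{cover}
\partial_cu(\Sigma')\subset\bigcup_jS_{Ch}(x_j),\qquad\text{and, if }p<\infty,\quad\Sigma'\subset\bigcup_jK_{Ch}(y_j).
\end{equation}

\subsubsection*{Step 3: the total volume}
Put
\[
s_j=|S_h(x_j)|,\qquad U=\sum_js_j,\qquad P_j=\prod_{i=1}^n\Big(1+\frac{h}{b_i(x_j,h)^2}\Big).
\]
For $z\in\bar Q_j$, Lemma~\ref{lem:polar}(iii) gives $a_i(z,h)\gtrsim h/b_i(x_j,h)$. The $\bar Q_j$ are disjoint and lie in a fixed compact subset of $\Ob$. So Lemma~\ref{lem:mass} yields
\begin{equation}\label{pack}
\sum_js_jP_j\lesssim1.
\end{equation}
Let $E=\bigcup_jQ_j$. By \eqref{cell}, $|E|\lesssim\sum_js_j\prod_i(h/b_i^2)$. By \eqref{shape}, the product is at most $Ch^kP_j$, and also at most $Ch^{k-d}$. Thus
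\[
|E|\lesssim h^k\qquad\text{and}\qquad|E|\lesssim h^{k-d}U.
\]
Now \eqref{H} gives $U\lesssim\|f\|_{L^p(E)}|E|^{1-1/p}$. As $h\to0$, we conclude that
\begin{equation}\label{U}
\begin{aligned}
&U=O(h^k)&&\text{if }p=\infty,\\
&U=o(h^\kappa)\ \text{ and }\ U=o\big(h^{(k-d)(p-1)}\big)&&\text{if }p<\infty.
\end{aligned}
\end{equation}

\subsubsection*{Step 4: conclusion for $p<\infty$}
It suffices to show that the relevant Hausdorff contents $\Hd^s_\infty$ vanish. The set $S_{Ch}(x_j)$ can be covered by $C\prod_i\max(1,b_i/r)$ balls of radius $r$, where $b_i=b_i(x_j,h)$.

\smallskip\noindent\emph{Case 1: $\kappa<d$.} Write $\tau=m+t$ with $m=\lfloor\kappa\rfloor$ and $0\le t<1$. The definition of $\tau$ says that $m(1-t)+(m+1)t/2=\kappa(1-t/2)$. Take $r=b_{m+1}$. Using $b_i\gtrsim h$ and $P_j\ge h^{m+1}(b_1\cdots b_{m+1})^{-2}$, we find
\begin{align*}
\Hd^{n-\tau}_\infty\big(S_{Ch}(x_j)\big)&\lesssim s_j\,(b_1\cdots b_m)^{-(1-t)}(b_1\cdots b_{m+1})^{-t}\\
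&\lesssim h^{-\kappa(1-t/2)}s_jP_j^{t/2}.
\end{align*}
By H\"older's inequality and \eqref{pack}, the sum over $j$ is at most $C(h^{-\kappa}U)^{1-t/2}$. This tends to zero by \eqref{U}.

\smallskip\noindent\emph{Case 2: $\kappa\ge d$.} Take $r=\sqrt h$. By \eqref{shape} and \eqref{cover}, $CUh^{-(n+d)/2}$ balls cover $\partial_cu(\Sigma')$. There are at most $CUh^{-(n-k+d)/2}$ indices $j$, and by \eqref{thin} each $K_{Ch}(y_j)$ is covered by $Ch^{-d/2}$ balls. Hence
\[
\Hd^{n-\tau}_\infty\big(\partial_cu(\Sigma')\big)+\Hd^{n-k-2p(\kappa-d)}_\infty(\Sigma')\lesssim Uh^{-d-p(\kappa-d)}.
\]
Since $d+p(\kappa-d)=(k-d)(p-1)$, this tends to zero by \eqref{U}.

\subsubsection*{Step 5: conclusion for $p=\infty$}
Here $\tau=k$. Fix $\eps>0$. Let $\Sigma'_l$ consist of the points of $\Sigma'$ with $b_1(x,h)\ge h/\eps$ for all $h<1/l$. By Lemma~\ref{lem:polar}(iv), these sets increase to $\Sigma'$.

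Apply Steps 2 and 3 to $\Sigma'_l$. For $h<1/l$, the set $\partial_cu(\Sigma'_l)$ is covered by $CU(h/\eps)^{-n}$ balls of radius $h/\eps$, where $U\lesssim h^k$. Letting $h\to0$ gives $\Hd^{n-k}(\partial_cu(\Sigma'_l))\le C\eps^k$, with $C$ independent of $l$ and $\eps$. Hausdorff measure is a regular outer measure, so it is continuous along increasing unions of arbitrary sets. Letting $l\to\infty$ and then $\eps\to0$ proves Theorem~\ref{thm:size}. \qed

\section{Proof of Theorem \ref{thm:each}}\label{sec:each}

In part (a) we have $u\ge u(x_0)+u_F$, so $F_h\subset S_h(x_0)$ and the assertion follows from \eqref{vol}.

For part (b), and for the Appendix, we need a way to verify \eqref{H}. The dual potential $v$ is locally semiconvex. By Alexandrov's theorem, the map $\bar T$ of Remark~\ref{rmk:H} is approximately differentiable almost everywhere, with Jacobian
\[
J=|\det D\bar T|\sim\det\big(D^2v-B(y,Dv)\big).
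\]

\begin{lem}\label{lem:jac}
Suppose that $J>0$ almost everywhere in $V$, and that $\int_VJ^{1-p}<\infty$, or $1/J\in L^\infty(V)$ if $p=\infty$. Then $u$ is a Brenier solution from an $L^p$ density to the uniform measure on $V$.
\end{lem}

\begin{proof}
Where $v$ is twice differentiable and $J>0$, the point $y$ is a strict local minimum of $\Phi(\bar T(y),\cdot)$. By Corollary~\ref{cor:sec}(i), $\partial_cu(\bar T(y))=\{y\}$. So $\bar T$ is injective on a set of full measure, with inverse $\partial_cu$. By the area formula, $\bar T_\#(\mathbf 1_V\,dy)=f\,dx$ with $f\circ\bar T=1/J$. For finite $p$, $\int f^p=\int_VJ^{1-p}$.
\end{proof}

\subsubsection*{Step 0: normalization}
Subtracting $c(x_0,y)$ from the cost, we may assume $c(x_0,\cdot)=0$. Identify $Y$ with the convex set $[Y]_{x_0}\subset\R^n$. Then $Dc(x_0,y)$ is linear in $y$, and so
\begin{equation}\label{B0}
B(y,0)=0,\qquad|D_qB(y,q)|\le C|q|.
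\end{equation}
Each $[X]_y$ contains a fixed ball about $0=[x_0]_y$.

In this proof $\Phi$ and $K_h$ refer to $u_F$. Put $m_x=-c(x,\cdot)-u_F(x)$ and $v_F=\max_{x\in X}m_x$. Then
\[
m_x=v_F-\Phi(x,\cdot),\qquad v_F=\Phi(x_0,\cdot),\qquad F_h=\{v_F\le h\}.
\]
Differentiating the inequality defining $F_0$ at $x_0$, and using the convexity of $F$, we get $F_0=F$.

Fix $1<\alpha<\beta$ with $\beta\gamma_p<\gamma$. For small constants $\sigma,\delta>0$, let
\[
\phi(t)=\big(t+\sqrt{1+t^2}\big)^\alpha,\qquad\phi_h(t)=\delta h^\beta\phi(t/h),\qquad\chi(y)=1+\sigma|y|^2\le2,
\]
and let $X_0\subset\Omega$ be the closed ball of radius $\sigma$ about $x_0$. The functions $\phi_h,\phi_h',\phi_h''$ are positive, and $(\phi_h')^2\le\frac{\alpha}{\alpha-1}\phi_h\phi_h''$. For $h\le1$, both $\phi_h(m_x)$ and $\phi_h'(m_x)$ are at most $C\delta$.

\subsubsection*{Step 1: elliptic building blocks}
Averages of $c$-convex functions need not be $c$-convex. The factor $\chi$, which is modelled on Pogorelov's example, corrects this. Let $\pi$ be any measure of mass $2$ on $X_0$, and put
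\[
\Theta=\int\phi_h(m_x)\,d\pi(x),\qquad w=\chi\Theta.
\]
We claim that if $\sigma$ and $\delta$ are small, independently of $\pi$ and $h\le1$, then $w$ is elliptic and, for unit vectors $\zeta$,
\begin{equation}\label{mix}
\big(D^2w-B(y,Dw)\big)(\zeta,\zeta)\ge\tfrac12I,\qquad I:=\int\phi_h''(m_x)\langle[x]_y,\zeta\rangle^2\,d\pi.
\end{equation}

Fix $y$ and write $q=[x]_y$, so that $Dm_x=q$, $D^2m_x=B(y,q)$ and $|q|\le C\sigma$. The measure $\pi'=\chi\phi_h'(m_x)\pi$ has mass at most $C\delta\le1$. Complete it to a probability measure by adding mass at $x_0$, and let $\bar q=\int q\,d\pi'$. By the Cauchy--Schwarz inequality, $\int|\langle q,\zeta\rangle|\,d\pi'\le C\sqrt{\Theta I}$. Integrating \eqref{tangent} with $q_0=\bar q$ therefore gives
\[
\int B(y,q)(\zeta,\zeta)\,d\pi'\ge B(y,\bar q)(\zeta,\zeta)-C\sigma\sqrt{\Theta I}.
\]
Next, $\bar q$ and $Dw=\bar q+2\sigma\Theta y$ have norm at most $C\delta$. So $Dw\in[X]_y$, and $|B(y,Dw)-B(y,\bar q)|\le C\delta\sigma\Theta$ by \eqref{B0}. Direct differentiation gives
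\[
D^2w(\zeta,\zeta)\ge2\sigma\Theta-C\sigma\sqrt{\Theta I}+I+\int B(y,q)(\zeta,\zeta)\,d\pi'.
\]
The left side of \eqref{mix} is thus at least $(2-C\delta)\sigma\Theta-C\sigma\sqrt{\Theta I}+I$, with $C$ independent of $\sigma$ and $\delta$. This proves the claim, and we now fix $\sigma$ and $\delta$.

By \eqref{slope} with $g'(0)=0$, an elliptic function is supported on $Y$, at each point, by some $-c(x,\cdot)+\text{const}$.

\subsubsection*{Step 2: the potential}
Let $y_h$ be the center of the John ellipsoid of $F_h$. There is $h_0\in(0,1]$ such that $y_h$ stays in a compact subset of $\Ob$ for $h\le h_0$. Shrink $K_h(y_h)$ about $x_0$, in the chart $[\,\cdot\,]_{y_h}$ and by a fixed factor, to a set $W_h\subset X_0$. By Lemma~\ref{lem:polar}(iii),
\begin{equation}\label{W}
|W_h|\gtrsim h^n/|F_h|\gtrsim h^{n-\gamma}.
\end{equation}
For dyadic $h\le h_0$ and $x'\in X_0$, let $\pi$ be the unit mass at $x'$ plus the uniform probability on $W_h$. Define
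\[
w_{h,x'}=\chi\Theta-8\delta h^\beta,\qquad v=\sup_{h,x'}w_{h,x'}.
\]
By Step 1, $v$ is the dual of the $c$-convex function $u(x)=\max_Y(-c(x,\cdot)-v)$.

Fix $y$ and put $\lambda=v_F(y)$. On the $c$-segment $\hat x_s$ with respect to $y$ from a point of $K_0(y)$ to $x_0$, Corollary~\ref{cor:sec}(i) gives $m_{\hat x_s}(y)\ge(1-\theta(s))\lambda$. Hence $\max_{x\in X_0}m_x(y)\ge\eps_1\lambda$ for a fixed $\eps_1>0$. It follows that
\[
\delta h^\beta\big(\phi(\eps_1\lambda/h)-8\big)\le\max_{x'}w_{h,x'}(y)\le4\delta h^\beta\big(\phi(\lambda/h)-2\big).
\]
If $\lambda=0$, this gives $v(y)=0$. If $\lambda>0$, choosing $h$ comparable to a small multiple of $\lambda$ gives $v(y)\gtrsim\lambda^\beta$. Thus $\partial_cu(x_0)=\{v=0\}=F$.

Moreover, the upper bound is negative for $h\ge C\lambda$, and it is at most $Ch^{\beta-\alpha}\lambda^\alpha$ for $h\le\lambda$. So for $\lambda>0$ the supremum is attained, at some $h$ with $R^{-1}\le\lambda/h\le R$, where $R$ is fixed.

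\subsubsection*{Step 3: the Jacobian}
Let $v$ be twice differentiable at $y\in\Ob\setminus F$, and let $w_{h,x'}$ attain the supremum there. Then $y\in F_{Rh}$, and $F_{Rh}$ lies in a fixed dilate of the John ellipsoid of $F_h$. So the segment from $y$ to $y_h$ extends beyond $y_h$, inside $F_{Rh}$, by a fixed fraction of its length. By Corollary~\ref{cor:sec}(ii), $\Phi(x,y)\lesssim h$ for $x\in W_h$. Hence $|m_x(y)|\lesssim h$ and $\phi_h''(m_x(y))\gtrsim h^{\beta-2}$ for these $x$.

Since $w_{h,x'}$ touches $v$ from below at $y$, \eqref{mix} gives
\[
D^2v-B(y,Dv)\gtrsim h^{\beta-2}\,\Gamma,\qquad\Gamma=\frac1{|W_h|}\int_{W_h}[x]_y\otimes[x]_y\,dx.
\]
By Chebyshev's inequality, $\langle\Gamma^{-1}[x]_y,[x]_y\rangle\le2n$ on at least half of $W_h$. So $\det\Gamma\gtrsim|W_h|^2$, and \eqref{W} yields
\[
J(y)\gtrsim v_F(y)^{n\beta-2\gamma}.
\]
Note that $|F|=0$ because $\gamma>0$. If $p=\infty$, the exponent is negative and $1/J$ is bounded. If $p<\infty$, summing over the sets where $v_F\sim2^{-l}$ gives
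\[
\int_{\Ob}J^{1-p}\lesssim\sum_{l\ge0}2^{-l(2p-1)(\gamma-\beta\gamma_p)}<\infty.
\]
Lemma~\ref{lem:jac} completes the proof. \qed

\appendix
\section{Examples attaining the bounds}

We prove Theorem~\ref{thm:sharp}. The idea of placing Pogorelov singularities over a Cantor set is due to Mooney \cite{Moo}.

\subsubsection*{Step 1: the cost}
Let $r=n-k-d$. Write $x=(x',x'',s)$ and $y=(t,z,w)$ in $\R^k\times\R^d\times\R^r$, and index the components of $s$ by $d<i\le d+r$. On closed unit balls take
\[
c(x,y)=-x\cdot y-\tfrac{\eps_0}2|s|^2|t|^2.
\]
Then $[y]_x=(t,z,w+\eps_0|t|^2s)$ and $[x]_y=(x'+\eps_0|s|^2t,x'',s)$. So \eqref{A0}--\eqref{A2} hold, and for small $\eps_0>0$ the balls are $c$-convex with respect to each other. Also
\begin{equation}\label{model}
\MTW(\xi,\eta)=2\eps_0|\xi_s|^2|\eta_t|^2\ge0,
\end{equation}
where $\xi_s$ is the last block of $\xi$ and $\eta_t$ is the first block of $\eta$.

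\subsubsection*{Step 2: the parameters}
We choose $k_1,\dots,k_{d+r}\ge0$ with sum $k$ and with $\kappa_i:=k_i(1-1/p)<1$, and numbers $\omega_i\in(0,1)$ with
\begin{equation}\label{omega}
\omega_i>\frac{2\kappa_i}{1+\kappa_i}\quad(i\le d),\qquad\omega_i>2p\kappa_i\quad(i>d).
\end{equation}
Here $p\kappa_i$ means $0$ if $\kappa_i=0$. If $p=1$, any choice of the $k_i$ will do. Let $p>1$.
\begin{itemize}
\item If $\kappa<d$, take $\kappa_i=0$ for $i>d$, and take $(\kappa_1,\dots,\kappa_d)$ close to $(1,\dots,1,\{\kappa\},0,\dots,0)$.
\item If $\kappa\ge d$, take $\kappa_i$ close to $1$ for $i\le d$, and divide the rest of $\kappa$ equally among the other indices. As $2p(\kappa-d)<r$, this is compatible with $\omega_i<1$.
\end{itemize}
In every case $\sum_i\omega_i$ can be made arbitrarily close to $\tau$. When $\kappa\ge d$, $\sum_{i>d}\omega_i$ is at the same time close to $2p(\kappa-d)$.

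Let $Z_i\subset[0,1]$ be the standard self-similar Cantor set of dimension $1-\omega_i$, which contains $0$. Let $\varrho_i$ be a regularized distance to $Z_i$ \cite[Chapter VI, Theorem 2]{Ste}. Thus $\varrho_i\sim\dist(\cdot,Z_i)$, and off $Z_i$ it is smooth with $|\varrho_i'|+\varrho_i|\varrho_i''|\le C$. Summing over the gaps shows that $\varrho_i^{-\lambda}$ is locally integrable for $\lambda<\omega_i$. For $1<\alpha\le2$, the function $\varrho_i^\alpha$ is $C^1$ with derivative vanishing on $Z_i$, and off $Z_i$ its second derivative is $O(\varrho_i^{\alpha-2})$. It therefore belongs to $W^{2,1}_{\rm loc}$ if $2-\alpha<\omega_i$, and to $C^{1,1}$ if $\alpha=2$.

\subsubsection*{Step 3: the potential}
For $i\le d$ let $\alpha_i=2/(1+\kappa_i)$, so that $2-\alpha_i<\omega_i$, and let $H_i''=\varrho_i^{\alpha_i-2}$. For large $\Lambda$ put
\[
\Psi(t,z,s)=\frac{|t|^2}{2}\,\psi(z,s)+\sum_{i\le d}\big(\Lambda H_i(z_i)+|z_i|\big),\qquad
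\psi=\sum_{i\le d}\varrho_i(z_i)^{\alpha_i}+\sum_{i>d}\varrho_i(s_i)^2.
\]
The mixed derivatives in $t$ and $z_i$ are $O(\varrho_i^{\alpha_i-1})$, and they can be absorbed by the Cauchy--Schwarz inequality. For each $s$ we obtain, in the sense of distributions on the unit ball,
\begin{equation}\label{hess}
D^2_{(t,z)}\Psi\ge\operatorname{diag}\big(\tfrac12\psi I_k,\ \varrho_1^{\alpha_1-2},\dots,\varrho_d^{\alpha_d-2}\big).
\end{equation}
So $\Psi$ is convex in $(t,z)$ and strictly convex in $z$. For small $\delta$ define
\[
v(y)=\max_{|s|\le1/2}\Big\{s\cdot w-\tfrac12(1-\eps_0|t|^2)|s|^2+\delta\Psi(t,z,s)\Big\}.
\]
The function $\delta\Psi(\cdot,\cdot,s)$ is a supremum of affine functions with slopes of norm at most $1/2$. Hence $v$ is a supremum of functions $-c(x,\cdot)+\text{const}$ with $x\in X$, and it is the dual of a $c$-convex function $u$.

Let $V=B_{1/4}$. The expression in braces has Hessian at most $-\frac12I$ in $s$, and its gradient at $s=0$ is $w$. So for $y\in V$ the maximizer $s$ is unique and interior. It is determined by
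\[
w=(1-\eps_0|t|^2)s-\tfrac\delta2|t|^2D_s\psi,
\]
and $y\mapsto(t,z,s)$ is bi-Lipschitz. Almost everywhere $\bar T(y)=(\delta D_{(t,z)}\Psi,s)$. By \eqref{hess},
\[
J\gtrsim\psi^k\prod_{i\le d}\varrho_i^{\alpha_i-2}\ge\prod_{i\le d}\varrho_i^{(k_i+1)\alpha_i-2}\prod_{i>d}\varrho_i^{2k_i}.
\]
If $p=\infty$, all exponents on the right vanish. If $p<\infty$, their products with $p-1$ are exactly the lower bounds in \eqref{omega}, so $J^{1-p}$ is integrable. Lemma~\ref{lem:jac} applies.

\subsubsection*{Step 4: the degenerate set}
Take $(z,s)\in\prod_iZ_i$ near $0$, and $x=(0,x'',s)$ with $x''\in\delta\,\partial_z\Psi(0,z,s)$. Since $\psi\ge0=\psi(z,s)$, the vector $(0,x'')$ is a subgradient of $\delta\Psi(\cdot,\cdot,s)$ at $(t,z)$ for every $t$. We claim that
\[
\partial_cu(x)\cap V=\big\{\big(t,z,(1-\eps_0|t|^2)s\big)\mid t\in\R^k\big\}\cap V.
\]
At the points on the right the maximizer is $s$, so they belong to $\partial_cu(x)$. Conversely, let $(t,\hat z,w)\in\partial_cu(x)\cap V$. Differentiating in $w$ shows that the maximizer is $s$, so $w=(1-\eps_0|t|^2)s$. Also $x''\in\delta\,\partial_z\Psi(t,\hat z,s)$, so $\hat z=z$ by strict convexity. This proves the claim.

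In the chart $[\,\cdot\,]_x$ these points are $(t,z,s)$. Hence $\Pi(x)=\R^k\times\{0\}$, and \eqref{model} gives $d(x)=d$. Thus $x\in\Sigma_{k,d}$. The Hausdorff dimension of a product is at least the sum of the dimensions, so
\[
\dim_{\Hd}\partial_cu(\Sigma_{k,d})\ge k+\sum_i(1-\omega_i)=n-\sum_i\omega_i.
\]
For $z=0$ the vector $x''$ ranges over a $d$-dimensional cube, so
\[
\dim_{\Hd}\Sigma_{k,d}\ge n-k-\sum_{i>d}\omega_i.
\]
With the choices of Step 2, this proves Theorem~\ref{thm:sharp}. \qed

\begin{rmk}\label{rmk:ex}
For $c=|x-y|^{-2}$, the Appendix of \cite{KK} verifies \eqref{MTW} and computes
\[
A(x,q)(\xi,\xi)=2^{-1/3}\big(|q|^{4/3}|\xi|^2-4|q|^{-2/3}\langle q,\xi\rangle^2\big).
\]
Let $\xi,\eta\ne0$ be orthogonal. Along the line $q+t\eta$ this function is analytic away from the origin and grows like $|t|^{4/3}$, so it is affine on no interval. Thus $d(x)=0$ whenever $k(x)\ge1$. For this cost, under the hypotheses of Theorem~\ref{thm:point} with $p\ge(n+1)/2$, every $c$-subdifferential that meets $V$ is a single point.
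\end{rmk}

\end{document}
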